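\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Failure of the Strauss Conjecture for Large Powers]
{Failure of the Strauss Conjecture for Large Powers on Nontrapping Asymptotically Flat Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p>3$ other than the energy-critical power $p=5$, we construct a nontrapping metric on $\R^3$ for which arbitrarily small, smooth, compactly supported solutions of $\Box_g u=|u|^p$ blow up. The metric is time independent, is as close to the Euclidean metric as we wish, and tends to it at infinity with all derivatives. The main step is a controllability theorem for the nonlinear scattering operator. As a first application, a weak and distant chain of lenses makes any given small nonzero solution blow up (see Section 3). As a second, a single metric does this for generic data of arbitrarily small size (see Section 4).
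\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper asks how far the background can be deformed before the existence part of the Strauss conjecture fails. We show that in three dimensions a deformation which is arbitrarily small, vanishes at infinity and traps no geodesic is already enough, and that raising the power does not help.

In Minkowski space, small solutions of $\Box u=|u|^p$ are global when $p>1+\sqrt2$ (John \cite{John}; see \cite{GLS} for higher dimensions). This was extended to nontrapping obstacles and compactly supported perturbations of the metric by Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ}, and to mildly trapping obstacles by Yu \cite{Yu}. Sogge and Wang \cite{SW}, Wang and Yu \cite{WY}, and Metcalfe and Wang \cite{MW} treated noncompact perturbations under quantitative decay hypotheses at infinity. See also Hintz \cite{Hintz} for powers $p\ge4$. In this theory $p>3$ is the easy range, since the usual Strichartz estimates suffice there \cite{SS}. It is the range that we treat.

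Let $g=n(x)^2dx^2$ be a smooth metric on $\R^3$, and write $\Box_n=\partial_t^2-\Delta_g$ and $u[t]=(u(t),\partial_tu(t))$. We study
\begin{equation}\label{eq}
\Box_nu=F(u):=|u|^p,\qquad u[0]=\eps f,
\end{equation}
with real data $f\in C_0^\infty\times C_0^\infty$. The solution continues in $H^{5/2}\times H^{3/2}$ as long as it is bounded, and we say that it \emph{blows up} if it becomes unbounded in finite time. The metric is \emph{nontrapping} if no geodesic stays in a bounded set for all positive times.

\begin{thm}\label{main}
Let $\mathcal P$ be a countable subset of $(3,5)\cup(5,\infty)$ and $\mathcal S$ a countable set of nonzero data. For any $\delta>0$ and $N\in\mathbb N$ there is a smooth $n$ such that

i) $\|n-1\|_{C^N}<\delta$, and $\partial^\alpha(n-1)\to0$ at infinity for every $\alpha$;

ii) $g=n^2dx^2$ is nontrapping;

iii) for every $p\in\mathcal P$ and $f\in\mathcal S$, the solution of \eqref{eq} blows up for a sequence of values $\eps\to0$.

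\noindent For each $p\in\mathcal P$ and each closed ball, the conclusion of iii) also holds for a residual set of smooth data supported in that ball.
\end{thm}

\begin{rem}
The power $p=5$ must be excluded. On a metric satisfying i), the local Strichartz estimates solve the quintic equation for a unit time whenever $\|\nabla_{t,x}u\|_{L^2}$ is small. Conservation of energy and Sobolev's inequality keep this norm small, so small solutions are global.

The blow-up is not linear focusing. The solution of $\Box_nu=0$ with data $\eps f$ is $O(\eps)$ for all time, by conservation of the energies of $u$ and $\partial_tu$. It is the nonlinearity that moves the energy, to high frequencies when $p>5$ and to low frequencies when $p<5$.
\end{rem}

\begin{rem}
We obtain no rate for the decay in i), and our metrics lie outside the hypotheses of the works cited above. We do not treat $p\le3$, nor a fixed compactly supported trapping perturbation.
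\end{rem}

Theorem \ref{main} rests on a statement about the flat equation. Let
\[
\HH=(\dot H^{1/2}\cap\dot H^{5/2})\times(\dot H^{-1/2}\cap\dot H^{3/2}),
\]
and on a time slab put
\[
\|u\|_X=\|u\|_{L^\infty}+\sum_{|\alpha|\le2}\|\partial_x^\alpha u\|_{L^4},\qquad
\|G\|_Y=\sum_{|\alpha|\le2}\|\partial_x^\alpha G\|_{L^{4/3}}.
\]
With $z=(t,x)$ and $k=k(\xi)=(-|\xi|,\xi)$, every real free wave with data in $\HH$ has the form
\[
v_a(z)=\Rea\int a(\xi)e^{ik\cdot z}\,d\xi .
\]
We identify it with its amplitude $a$. Up to a constant factor, $\HH$ then has the real inner product
\[
\langle a,b\rangle=\Rea\int\bar ab\,w\,d\xi,\qquad w=|\xi|+|\xi|^5.
\]
The energy and momentum of $v_a$ are given, up to constants, by
\[
Q(a)=\int|a|^2|\xi|\,k(\xi)\,d\xi\in\R^4.
\]
For small $\theta>0$ let $\Gamma=\{|(\xi_1,\xi_2)|<\theta\xi_3\}$. Let $P_\Gamma$ be multiplication by $1_\Gamma$, and let $\HH_\Gamma=P_\Gamma\HH$. We write $\omega=\xi/|\xi|$.

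\begin{defn}
Let $\DD$ be the set of $a\in\HH$ for which $\Box u=F(u)$ has a solution $u\in X(\R)$ with $u[t]-v_a[t]\to0$ as $t\to-\infty$. For $a\in\DD$, the \emph{scattering operator} $S$ is defined by $u[t]-v_{S(a)}[t]\to0$ as $t\to+\infty$. A \emph{mask} is a multiplier $s(\omega)e^{i\tau(\omega)|\xi|}$, with $s=\pm1$ and $\tau$ real, both bounded and measurable.
\end{defn}

\begin{thm}\label{control}
Let $p>3$. Let $\CC\subset\HH_\Gamma$ be closed and invariant under all masks, and suppose that $P_\Gamma S(a)\in\CC$ whenever $a\in\CC\cap\DD$. If $0\ne a_0\in\CC$, then $\CC$ contains every $b\in\HH_\Gamma$ with $Q(b)=Q(a_0)$.
\end{thm}

Thus masks and scattering, applied repeatedly, steer a wave arbitrarily close to any other wave in $\HH_\Gamma$ with the same energy and momentum.

Several ideas are borrowed. That the passage through a focus is described by a scattering operator is known from \cite{BG}, \cite{GG}, \cite{Ib} and \cite{CL}. The nearest point argument in Section 2 is that of Bony's invariance theorem \cite{Bony}, in the spirit of the infinite dimensional Chow theorem \cite{DS}. Energy cascades go back to work on the Schr\"odinger equation such as \cite{CKSTT}. For wave equations with stable trapping they were observed numerically in \cite{BCPS}, and growth of Sobolev norms was proved for a quasilinear equation in \cite{KM}. In Theorem \ref{main} there is no trapping, and the cascade ends in blow-up.

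\section{Proof of Theorem \ref{control}}

We begin with the estimates used throughout the paper.

\begin{lem}\label{str}
The estimate
\begin{equation}\label{strich}
\|u\|_{X(I)}+\sup_{t\in I}\|u[t]\|_\HH\le A\bigl(\|u[t_0]\|_\HH+\|\Box_nu\|_{Y(I)}\bigr),\qquad t_0\in I,
\end{equation}
holds in the following cases.

i) $I=\R$, the metric is nontrapping, and $n-1\in C_0^\infty$.

ii) $n(x)=\nn(x/R)$ with $R\ge1$ and $|I|\le20R$, where $\frac12\le\nn\le2$ and $\nn=1$ for $|x|\ge10$. Here $A$ depends only on finitely many derivatives of $\nn$.
\end{lem}

\begin{proof}
First replace $\HH,X,Y$ by $\dot H^{1/2}\times\dot H^{-1/2}$, $L^4$, $L^{4/3}$. Then i) is \cite[Theorem 1.1]{SS}, the bound for $u[t]$ following by duality. This estimate is scale invariant, so in ii) we may take $R=1$. It then follows from the local estimate \cite{MSS}, \cite{Tat}, finite propagation speed and the Minkowski estimate.

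Now apply the same estimate to $\Delta_gu=n^{-2}\Delta u+n^{-3}\nabla n\cdot\nabla u$. The functions $n^{\pm2}$, $n^{-1}\nabla n$ and $n^{-3}\nabla n$ are multipliers on $\dot H^{\pm1/2}$ and $L^r$, uniformly in $R\ge1$. By interpolation, $u$ and $\Delta_gu$ therefore control two derivatives of $u$. Finally $\dot H^{1/2}\cap\dot H^{5/2}\subset L^\infty$.
\end{proof}

Since $p>3$ we have $F\in C^3$, and H\"older's inequality gives
\begin{equation}\label{nonlin}
\|F(u)-F(\tilde u)\|_Y\lesssim(\|u\|_\infty+\|\tilde u\|_\infty)^{p-3}
(\|u\|_{4}+\|\tilde u\|_{4})^2\|u-\tilde u\|_{4},
\end{equation}
where $\|\cdot\|_4$ stands for the $L^4_tW^{2,4}_x$ norm.

\begin{lem}\label{stab}
Suppose that \eqref{strich} holds, that $\|U\|_{X(I)}\le B$, and that
\[
\eta=\|\Box_nU-F(U)\|_{Y(I)}+\|f-U[t_0]\|_\HH
\]
is small in terms of $A$ and $B$. Then $\Box_nu=F(u)$, $u[t_0]=f$, has a solution on $I$, and $u-U=O_{A,B}(\eta)$ in $X$ and in $L^\infty_t\HH$. For $n=1$ we may take $t_0=-\infty$.
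\end{lem}

\begin{proof}
Divide $I$ into $O_{A,B}(1)$ intervals on which $\|U\|_4$ is small, and apply the contraction principle on each of them, using \eqref{strich} and \eqref{nonlin}.
\end{proof}

In particular $\DD$ is an open neighborhood of $0$ and $S$ is locally Lipschitz. Duhamel's formula gives, as $\delta\downarrow0$,
\begin{equation}\label{born}
S(\delta a)-\delta a=\delta^pN(a)+O(\delta^{2p-1}),\qquad
N(a)=\frac{i}{(2\pi)^3|\xi|}\int|v_a|^pe^{-ik\cdot z}dz.
\end{equation}
Note that $N(-a)=N(a)$.

The next lemma shows that a rapidly oscillating mask hides most of a wave from the nonlinearity.

\begin{lem}\label{mask}
Let $a\in\HH_\Gamma$ and
\begin{equation}\label{mform}
m(\xi)=\sum_j1_{A_j}(\omega)\int M_j(\tau)e^{i\tau|\xi|}d\tau,
\end{equation}
where $\{A_j\}$ is a finite measurable partition of $\Gamma\cap S^2$ and the $M_j$ are real, continuous and compactly supported. For small $\delta>0$ there are masks $T_l$, converging to $\delta m$ weak-$*$ in $L^\infty(\Gamma)$, such that $T_la\in\DD$ and
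\[
S(T_la)-T_la\to S(\delta ma)-\delta ma\quad\text{in }\HH.
\]
\end{lem}

\begin{proof}
Take $\delta$ with $\delta\|M_j\|_{L^1}\le1$ and $\delta ma\in\DD$. Choose bounded $1$-periodic functions $s_j=\pm1$ and $\tau_j$ as follows. On a part of the period, $\tau_j$ has distribution $\delta|M_j|d\tau$ and $s_j=\operatorname{sgn}M_j(\tau_j)$. On the rest, $\tau_j=0$ and $s_j$ has mean zero. For $\omega\in A_j$ put $T_l=s_j(l\omega_1)e^{i\tau_j(l\omega_1)|\xi|}$. Then $T_l\to\delta m$ weak-$*$.

Let $r_l=v_{(T_l-\delta m)a}$, which is bounded in $X$. Suppose first that $a\in C_0^\infty(\Gamma)$. Integrating by parts in $|\xi|$ we get, uniformly in $l$,
\[
|\partial^\alpha r_l(z)|\lesssim\int_{S^2}(1+|x\cdot\omega-t|)^{-2}d\omega\lesssim(1+|z|)^{-1}.
\]
The weak convergence then shows that each $\partial^\alpha r_l$ tends to zero uniformly.

Let $u$ be the solution with incoming amplitude $\delta ma$, and write $[u]=\sum_{|\alpha|\le2}|\partial_x^\alpha u|$. Pointwise,
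\[
[F(u+r_l)-F(u)-F(r_l)]\lesssim[u][r_l]([u]+[r_l]).
\]
Since $[u]\in L^4$, while $[r_l]$ is bounded in $L^4$ and tends to zero uniformly, $[u][r_l]\to0$ in $L^2$. Also $F(r_l)\to0$ in $Y$ by \eqref{nonlin}. Hence $F(u+r_l)-F(u)\to0$ in $Y$. For general $a$, $r_l$ is the sum of a sequence as above and one that is uniformly small in $X$, so the same holds by \eqref{nonlin}. Now apply Lemma \ref{stab} to $U=u+r_l$.
\end{proof}

The following rigidity statement says, roughly, that translations are the only multiplier symmetries of the interaction. We use Wolff's cone restriction theorem \cite{Wolff}: if $q>3$ and $f$ is supported in a fixed compact subset of $\R^3\setminus0$, then
\begin{equation}\label{wolff}
\|v_f\|_{L^q(\R^4)}\lesssim\|f\|_{L^\infty}.
\end{equation}

\begin{prop}\label{rigid}
Let $a,\beta\in L^2_{\rm loc}(\Gamma)$, with $a\not\equiv0$ and with $\beta\ne0$ almost everywhere on $\{a=0\}$. Suppose that
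\begin{equation}\label{hyp}
\int|v_{ma}|^p\,v_{m\beta}\,dz=0
\end{equation}
for every bounded $m$ with compact support in $\Gamma$. Then $\beta=i(\ell\cdot k)a$ for some $\ell\in\R^4$.
\end{prop}

\begin{proof}
Let $Z=\{a\ne0\}$, $\mu=\beta/a$ on $Z$, and $\Gamma_c=\Gamma\cap\{|\xi|<c\}$. Call $f$ \emph{regular} if it is bounded, has compact support in $\Gamma$, and vanishes off a subset of $Z$ on which $1/a$ and $\mu$ are bounded. By \eqref{wolff},
\[
P_f(k)=\int|v_f|^pe^{-ik\cdot z}dz
\]
is continuous on $\R^4$, and $P_f(0)>0$ unless $f=0$. We have $\int|v_f|^pv_h\,dz=\Rea\int\bar h\,P_f(k(\xi))\,d\xi$.

\emph{Step 1: two identities.} Let $f$ be regular. In \eqref{hyp} take $m=f/a$ on $Z$ and $m$ arbitrary off $Z$. This gives
\begin{equation}\label{id1}
P_f(k(\xi))=0\quad\text{a.e. on }\Gamma\setminus Z.
\end{equation}
Next let $h$ be regular, take $m=(f+\eps h)/a$ on $Z$, and differentiate at $\eps=0$:
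\[
\int\bigl(|v_f|^pv_{\mu h}+p|v_f|^{p-2}v_fv_{\mu f}v_h\bigr)dz=0.
\]
Put $f_s=e^{s\mu}f$ and $h_s=e^{s\mu}h$, which are again regular. The last identity says that $\int|v_{f_s}|^pv_{h_s}dz$ does not depend on $s\in\R$. Therefore
\begin{equation}\label{id2}
P_{f_s}(k(\xi))=e^{-s\bar\mu(\xi)}P_f(k(\xi))\quad\text{a.e. on }Z.
\end{equation}

\emph{Step 2: low frequencies.} Fix a regular $f\ne0$, and choose $c>0$ with $|P_f|\ge(1-10^{-3})P_f(0)$ over $\Gamma_c$. By \eqref{id1}, $\Gamma_c\subset Z$ up to a null set. The function $P_{f_s}(k)$ is $C^1$ in $s$, uniformly in $k$. So by \eqref{id2} we may take $\mu$ continuous on $\Gamma_c$, with a real limit $\mu_0$ at the origin, and \eqref{id2} then holds everywhere on $\Gamma_c\cup\{0\}$.

Since $|P_{f_s}(k)|\le P_{f_s}(0)$ for both signs of $s$, we have $\Rea\mu=\mu_0$ on $\Gamma_c$. If $h\ne0$ is regular and supported in $\Gamma_c$, then \eqref{id2} and \eqref{wolff} give
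\[
e^{-s\mu_0}P_h(0)=P_{h_s}(0)\lesssim e^{ps\mu_0}\quad\text{for all }s\in\R.
\]
Hence $\mu_0=0$, and $\mu=i\vartheta$ on $\Gamma_c$ with $\vartheta$ real. We regard $\vartheta$ as a function of $k$.

For each $s$, $|v_{f_s}|^pdz/P_f(0)$ is a probability measure. Over $\Gamma_c$ its Fourier transform is $e^{is\vartheta}P_f/P_f(0)$, which has modulus at least $1-10^{-3}$. So, in $L^2$ of this measure, $e^{-ik\cdot z}$ is within $1/20$ of the constant $e^{is\vartheta(k)}P_f(k)/|P_f(k)|$. Suppose that $\sum\pm k_j=0$, with at most five terms, all lying over $\Gamma_c$. Multiplying, we see that $\exp(is\sum\pm\vartheta(k_j))$ stays within $1/4$ of a fixed number for all $s$. Thus $\sum\pm\vartheta(k_j)=0$.

In particular $\vartheta$ is additive along rays, hence homogeneous by continuity. Expanding a small $k$ in a basis of $\R^4$ chosen over $\Gamma_c$, we find that $\vartheta=\ell\cdot k$ on $\Gamma_c$ for some $\ell\in\R^4$.

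The function $i(\ell\cdot k)a$ satisfies \eqref{hyp} in place of $\beta$, because $\int|v|^p\,\ell\cdot\nabla v\,dz=0$. After subtracting it from $\beta$ we have
\begin{equation}\label{low}
\Gamma_c\subset Z\quad\text{and}\quad\mu=0\ \text{ on }\Gamma_c,
\end{equation}
up to null sets. It remains to show that \eqref{low} for $c$ implies \eqref{low} for $2c$.

\emph{Step 3: doubling the frequency.} Any $f\in C_0^\infty(\Gamma_c)$ is a bounded pointwise limit of regular functions for which $f_s=f$. Their transforms converge uniformly to $P_f$, by \eqref{wolff} with $3<q<p$. So \eqref{id1} and \eqref{id2} show that $\xi\in Z$ and $\mu(\xi)=0$ for almost every $\xi$ with $P_f(k(\xi))\ne0$. By continuity it suffices to find, for each $\xi=\lambda\omega\in\Gamma_{2c}$, one such $f$ with $P_f(k(\xi))\ne0$.

Suppose there is none. Fix $0\ne f\in C_0^\infty(\Gamma_c)$ whose support avoids the direction $\omega$. For $h\in C_0^\infty(\Gamma_c)$, differentiate $P_{f+\eps e^{i\alpha}h}(k(\xi))=0$ twice in $\eps$ and take the coefficient of $e^{2i\alpha}$. With $h_+(z)=\int h(\xi')e^{ik(\xi')\cdot z}d\xi'$, this gives
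\[
\int|v_f|^{p-2}h_+^2\,e^{-i\lambda(x\cdot\omega-t)}dz=0.
\]
We may take
\[
h_+=\int_{S^2}e^{i\lambda(x\cdot\omega'-t)/2}A(x\cdot\omega'-t)\varrho(\omega')\,d\omega',
\]
where $A\ne0$ is a real Schwartz function with Fourier support near $0$, and $\varrho$ is an approximate identity at $\omega$. The wave $v_f$ decays rapidly outside any conic neighborhood of the lines $x=t\omega''$, with $\omega''$ a direction in the support of $f$. Inside a small such neighborhood $|x\cdot\omega'-t|\gtrsim|z|$, so there $h_+$ decays rapidly, uniformly as $\varrho$ concentrates. Dominated convergence yields
\[
\int|v_f|^{p-2}A(x\cdot\omega-t)^2dz=0.
\]
This is impossible, since $v_f$ and $A$ are nonzero and real analytic.
\end{proof}

\noindent{\bf Proof of Theorem \ref{control}.}
The components of $Q$ have gradients $G_j(a)=2w^{-1}|\xi|k_ja$. These depend linearly and boundedly on $a$, and are linearly independent when $a\ne0$. We first prove the following claim.

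\emph{If $b\ne0$ a.e. in $\Gamma$ and $a\ne0$ is a point of $\CC$ nearest to $b$, then $\nu=b-a$ lies in the span of the $G_j(a)$.}

Take $m$, $\delta$ and $T_l$ as in Lemma \ref{mask}. Then $a_l=T_l^{-1}P_\Gamma S(T_la)\in\CC$, so $2\langle\nu,a_l-a\rangle\le\|a_l-a\|^2$. Letting $l\to\infty$ gives
\[
2\langle\delta m\nu,S(\delta ma)-\delta ma\rangle\le\|S(\delta ma)-\delta ma\|^2.
\]
By \eqref{born}, the left side is $2\delta^{p+1}\langle m\nu,N(ma)\rangle+O(\delta^{2p})$ and the right side is $O(\delta^{2p})$. Hence $\langle m\nu,N(ma)\rangle\le0$. Replacing $m$ by $-m$, we obtain
\[
\langle m\nu,N(ma)\rangle=0 .
\]
This identity is preserved by bounded a.e. limits in $m$, so it extends from \eqref{mform} to all bounded $m$ with compact support. For such $m$ it is \eqref{hyp} with $\beta=-iw\nu/|\xi|$. On $\{a=0\}$ we have $\nu=b\ne0$, so Proposition \ref{rigid} proves the claim.

Now let $Q(b_0)=Q(a_0)$. Join $a_0$ to $|a_0|$ by rotating its phase, then $|a_0|$ to $i|b_0|$ along $\cos s\,|a_0|+i\sin s\,|b_0|$, and then $i|b_0|$ to $b_0$. This is a piecewise $C^1$ path $\gamma(s)$ on which $Q$ is constant. Let $d(s)$ be the distance from $\gamma(s)$ to $\CC$, so that $d(0)=0$. For $a$ within a fixed distance $2d_0$ of the path, the $G_j(a)$ are uniformly independent.

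By Stechkin's theorem \cite{St}, the points of a Hilbert space which have a nearest point in a given nonempty closed set form a residual set. The functions that are nonzero a.e. also form a residual set. So, if $d(s)<d_0$, there are pairs $(b,a)$ as in the claim with $b$ arbitrarily close to $\gamma(s)$. Write $\nu=\sum c_jG_j(a)$, where $|c_j|\lesssim\|\nu\|$. Since $\langle G_j(\gamma),\gamma'\rangle=0$,
\[
|\langle\nu,\gamma'(s)\rangle|\lesssim\|\nu\|\,\|a-\gamma(s)\|.
\]
Expand $\|\gamma(s+h)-a\|^2$ and let $b\to\gamma(s)$. This gives
\[
d(s+h)^2\le d(s)^2+Ch\,d(s)^2+o(h)\quad\text{as }h\downarrow0.
\]
By Gronwall's lemma $d\equiv0$, and so $b_0\in\CC$. \qed

\section{Application 1: Blow-up behind a chain of weak lenses}

In this section $p>3$ and $p\ne5$. We prove the following.

\begin{thm}\label{one}
Let $n_0-1\in C_0^\infty$ with $|n_0-1|<1/100$, and let $n_0^2dx^2$ be nontrapping. Let $f\ne0$ be smooth and supported in a closed ball $B$. For every sufficiently small $\eps>0$, and any $\delta,r>0$ and $N$, there is an $n$ with
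\[
n-n_0\in C_0^\infty(\{|x|>r\}),\qquad\|n-n_0\|_{C^N}<\delta,
\]
such that $n^2dx^2$ is nontrapping and the solution of \eqref{eq} blows up. The same happens, before a fixed time, for all smooth data supported in $B$ and close enough to $f$.
\end{thm}

We build the perturbation backwards from the blow-up, each new lens being much larger than those that come after it. Write $x=(y,x_3)$ and $e=(0,0,1)$. Below $C_1$ is a large absolute constant, and $\theta$ is small compared with $1/C_1$. Bounded solutions are understood to have locally finite energy, so they obey finite propagation speed.

\begin{defn}
A \emph{chain} is a family $n_R(x)=\nn_R(x/R)$, defined for large $R$, such that $\nn_R$ converges in $C^\infty$ as $R\to\infty$ and $\nn_R=1$ for $|x|\ge1/2$. We also require, for some $x^*=(0,x_3^*)$ with $|x^*|\le1/2$, that
\begin{equation}\label{chain}
\begin{gathered}
|\nn_R-1|\le C_1\theta,\qquad|\nabla\nn_R|\le C_1\theta/|x-x^*|,\\
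\operatorname{supp}(\nn_R-1)\subset\{|y|\le C_1\theta(x_3^*-x_3)\}.
\end{gathered}
\end{equation}
We call $a\in\HH_\Gamma$ \emph{explosive} if there are a chain and an $\eta>0$ with the following property. For all large $R$, the equation $\Box_{n_R}u=F(u)$ has no bounded solution on
\[
\Omega_R=\{|t|\le R,\ |x|\le3R-t\}
\]
whose data at $t=-R$ are the restriction of an element of $\HH$ within $\eta$ of $v_a[-R]$.
\end{defn}

The set $\EE$ of explosive amplitudes is open in $\HH_\Gamma$ and invariant under rotations about $e$. By a \emph{window} we mean the cone over a finite union of disjoint closed caps in $\Gamma\cap S^2$. With $T_\tau=e^{i\tau(\omega)|\xi|}$, let
\[
\FF=\{b\in\HH_\Gamma:\ -T_\tau P_{\Gamma'}b\in\EE\text{ for some smooth }\tau\text{ and some window }\Gamma'\}.
\]
This set is open too. Windows exhaust $\Gamma$ in measure, so $-\EE\subset\FF$. Our aim is to show that $\FF$ contains every nonzero amplitude.

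\begin{lem}\label{blow}
If $0\ne a\in\HH_\Gamma$, then one of the amplitudes $\pm a_\lambda=\pm\lambda^{-5/2}a(\cdot/\lambda)$, $\lambda>0$, is explosive.
\end{lem}

\begin{proof}
We use the familiar test function argument. Let $u$ solve $\Box u=|u|^p$ on a ball of radius $\ell$ in $\R^4$. Test the equation against a high power $\psi$ of a cutoff adapted to the ball. H\"older's inequality gives $\int|u|^p\psi\lesssim\ell^{4-2p/(p-1)}$, so the infimum of $u$ on the ball is at most $C_0\ell^{-2/(p-1)}$.

In three dimensions the fundamental solution is positive, so $u$ is at least the free wave with the same data. Hence $b$ is explosive, with $n_R=1$, if $v_b\ge2C_0\ell^{-2/(p-1)}$ on some ball of radius $\ell$. Now $v_{a_\lambda}(z)=\lambda^{1/2}v_a(\lambda z)$, and one of $\pm v_a$ is bounded below by a positive constant on some ball. It suffices to make $\lambda^{1/2-2/(p-1)}$ large. We take $\lambda$ large if $p>5$ and small if $p<5$.
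\end{proof}

Next we record the geometric optics that we need. For $a\in C_0^\infty(\R^3\setminus0)$, $r=|x|$ and $|t|$ large, stationary phase gives
\begin{equation}\label{far}
v_a=r^{-1}\bigl(U_a(t-r,x/r)-U_a(t+r,-x/r)\bigr)+O(|t|^{-2}),
\end{equation}
where $U_a(s,\omega)=2\pi\operatorname{Im}\int_0^\infty a(\lambda\omega)e^{-i\lambda s}\lambda\,d\lambda$. The error and its derivatives decay rapidly in $|t|-r$. Any such error tends to zero in $\HH$, because $L^{3/2}\subset\dot H^{-1/2}$.

Suppose that $|\nabla\varphi|=\nn$ on a region foliated by gradient lines of $\varphi$. We call these lines rays and label them by $\omega\in S^2$. Let $\alpha$ solve $\operatorname{div}(\alpha^2\nn\nabla\varphi)=0$. Let $U$ be smooth, Schwartz in $s$ and compactly supported in the set of labels, and put
\begin{equation}\label{wkb}
W=R^{-1}\alpha(x/R)\,U\bigl(t-R\varphi(x/R),\omega(x/R)\bigr),
\end{equation}
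cut off at distance $\approx R$ from the front $\varphi=t/R$. Consider a compact range of $t/R$ for which the front stays in the region. For $n=\nn(\cdot/R)$ we then have $W=O(R^{-1})$ and $\Box_nW=O(R^{-3})$, with all derivatives, essentially on a set of volume $R^3$. Therefore
\begin{equation}\label{wkberr}
\|W\|_X+\|\Box_nW-F(W)\|_Y\to0\quad\text{as }R\to\infty.
\end{equation}
Here $\varphi$ and $\nn$ may depend on $R$, provided that they converge in $C^\infty$.

Suppose that the rays end up converging to a point, with final directions $\Lambda(\omega)$ and with an extra delay $\tau/R$ in $\varphi$. By \eqref{far} and conservation of flux, $W$ is then a free wave centered at that point, up to $o(1)$ in $\HH$. If $W$ started as an outgoing wave with amplitude $a$, the new amplitude is
\begin{equation}\label{rule}
-T_\tau\Lambda_*a,
\end{equation}
where $\Lambda_*$ is the unitary push-forward in the angular variable. If it started as an incoming wave, the minus sign is absent.

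\begin{prop}\label{lens}
Let $b\in\HH$ with $P_\Gamma b\in\FF$. There are $\eta,\sigma>0$, $t_1\in(1,6/5]$ and a family $n_R$ with the following properties. It is a chain for the parameter $6R$, with vertex $6Rx^*$ within $\sigma R$ of $2Re$, and $n_R=1$ for $x_3\le0.9R$. If $R$ is large and $\|u[R/4]-v_b[R/4]\|_\HH<\eta$, then the solution of $\Box_{n_R}u=F(u)$ exists on $[R/4,t_1R]$, and there is no bounded solution with data $u[t_1R]$ on
\[
K_R=\{t_1R\le t\le(2+\sigma)R,\ |x-2Re|\le(2+3\sigma)R-t\}.
\]
The number $\sigma$ may be taken as small as we wish.
\end{prop}

\begin{proof}
Let $\rho$ be the rotation by $\pi$ about $e$. By hypothesis and rotation invariance, $-T_\tau P_{\Gamma'}\rho_*b\in\EE$ for some $\tau$ and $\Gamma'$.

\emph{Step 1: the lens.} On the plane $x_3=1$, the phases $|x|$ and $2-|x-2e|$ equal $\psi_-=\sqrt{1+|y|^2}$ and $\psi_+=2-\psi_-$. Identify $y$ with the direction of $(-y,1)$. Then $\Gamma'$ becomes a compact set $Y'\subset\{|y|<\theta\}$, and $\tau$ becomes a function of $y$, which we may take in $C_0^\infty(\{|y|<\theta\})$. Put
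\[
D=\kappa(|y|/\theta)(\psi_--\psi_+)+\eps_1d(y).
\]
Here $\kappa$ is a fixed smooth function which vanishes on $[0,2]$, is positive beyond, and equals $1$ on $[3,\infty)$. The function $d\in C_0^\infty(\{|y|<3\theta\})$ is nonnegative, and its zero set in $\{|y|\le2\theta\}$ is $Y'$. Thus $D\ge0$, with equality exactly on $Y'$.

Let $\varphi_1$ solve $|\nabla\varphi_1|=1$, $\partial_3\varphi_1>0$, with $\varphi_1=\psi_++D+\tau/R$ on $x_3=1$. For small $\eps_1$ and large $R$, the Hessian of this boundary value is bounded by an absolute constant on $|y|\le6\theta$. So there is an absolute $h\le1/10$ such that $\varphi_1$ is smooth for $|x_3-1|\le4h$, $|y|\le5\theta$, and equals $|x|$ there when $|y|\ge4\theta$. We extend it by $|x|$ to larger $|y|$. The difference $q=\varphi_1-|x|$ satisfies $\nabla^jq=O(\theta^{2-j})$ for $j\le2$.

Choose $\chi(x_3)$ increasing from $0$ to $1$ on $[1-h,1+h]$, with $\chi(2-s)=1-\chi(s)$. On $0<|x|\le1+3h$ put $\varphi=|x|+\chi q$ and $\nn=|\nabla\varphi|$. The two eikonal equations give
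\[
\nn^2-1=-\chi(1-\chi)|\nabla q|^2+2\chi'q\,(\partial_3|x|+\chi\partial_3q)+(\chi'q)^2 .
\]
Hence $\nn-1$ is supported in $\{|x_3-1|\le h,\ |y|\le4\theta\}$, and $\nn-1=O(\theta^2)$, $\nabla\nn=O(\theta)$. We extend $\nn$ by $1$.

For $R=\infty$, let $\Lambda$ send the initial direction of a ray to the point $y$ at which the line carrying its outgoing part meets $x_3=1$. When $\eps_1=0$ we have $\varphi(y,2-x_3)=2-\varphi(y,x_3)$ for $|y|\le3\theta/2$ near the lens, so $\Lambda=\rho$ near $\bar\Gamma$. Since $\EE$ is open, we can fix $\eps_1>0$ so small that
\[
c:=-T_\tau P_{\Gamma'}\Lambda_*b\in\EE.
\]
Let $n'_R$ and $\eta'$ be a chain and a tolerance for $c$, and define
\[
n_R(x)=\nn(x/R)+n'_{\sigma R}(x-2Re)-1.
\]
For small $\sigma$ this satisfies \eqref{chain} with the same absolute $C_1$. We take $t_1=1+2h$. Then $K_R$ does not meet the lens.

\emph{Step 2: the rays which miss the focus arrive late.} Still with $R=\infty$, let $x(\omega)$ be the point where the ray $\omega$ reaches $\varphi=t_1$, and put $E(\omega)=|x(\omega)-2e|-(2-t_1)$. Along the outgoing line through $(y,1)$, the triangle inequality gives
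\[
\varphi_1+|x-2e|\ge2+D(y).
\]
Rays that do not meet the lens have $E>0$. So $E\ge0$, and $E=0$ exactly on $\Lambda^{-1}(Y')$. In particular
\[
\eps(\sigma):=\|1_{\{0<E\le4\sigma\}}b\|_\HH\to0\quad\text{as }\sigma\to0.
\]

\emph{Step 3: propagation.} Approximate $b$ by $b'\in C_0^\infty(\R^3\setminus0)$ vanishing near the directions $\Lambda^{-1}(\partial Y')$. Let $W$ be the wave \eqref{wkb} with $U=U_{b'}$ and $\alpha=1/|x|$ before the lens. By \eqref{far}, \eqref{wkberr} and Lemma \ref{stab}, $u$ exists up to time $t_1R$ and
\[
u[t_1R]=W[t_1R]+O_\sigma(\eta+\|b-b'\|)+o(1).
\]
Let $\zeta(x/R)$ be a cutoff equal to $1$ on the base of $K_R$ and supported in $|x-2Re|\le(2+4\sigma-t_1)R$. Up to $o(1)$, $\zeta W[t_1R]$ is the wave \eqref{wkb} built from the amplitude $\zeta(x(\omega))b'$.

By \eqref{rule}, the part of this amplitude on $\{E=0\}$ produces the free wave with amplitude $-T_\tau P_{\Gamma'}\Lambda_*b'$, centered at $(2R,2Re)$. The other part is supported in $\{0<E\le4\sigma\}$. It produces a wave of norm at most $C(\eps(\sigma)+\|b-b'\|)+o(1)$. Here $C$ is the constant of Lemma \ref{str} for the lens alone, and does not depend on $\sigma$. Since $E\ge0$, we may also cut both waves off, at a cost $o(1)$, so that they vanish for $|x-2Re|\le(2-t_1-\sigma/4)R$.

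Let $\tilde u$ solve the \emph{flat} nonlinear equation with the resulting data at time $t_1R$. Since $\|F(v_c)\|_{Y((-\infty,-\sigma R])}\to0$, Lemma \ref{stab} shows that $\tilde u$ exists up to time $(2-\sigma)R$, is bounded in $X$, and satisfies
\[
\bigl\|\tilde u[(2-\sigma)R](\cdot+2Re)-v_c[-\sigma R]\bigr\|\le C'(\eps(\sigma)+\|b-b'\|)+o(1),
\]
with $C'$ independent of $\sigma$. Up to that time $\tilde u$ vanishes for $|x-2Re|\le3\sigma R/4$. So it is also an exact solution for the metric given by $n'_{\sigma R}(\cdot-2Re)$.

Now fix $\sigma$ so small that the above applies and $C'\eps(\sigma)<\eta'/2$. Then take $\|b-b'\|$ and $\eta$ small, and finally $R$ large. By Lemma \ref{stab}, the solution for this last metric with data $\zeta u[t_1R]$ exists up to time $(2-\sigma)R$, and its data at that time are within $\eta'$ of the translate of $v_c[-\sigma R]$. A bounded solution on $K_R$ would agree with it there. But $K_R$ contains $(2R,2Re)+\Omega_{\sigma R}$, and this contradicts the choice of $n'_R$ and $\eta'$.
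\end{proof}

\begin{cor}\label{focus}
If $a\in\HH_\Gamma\cap\DD$ and $P_\Gamma S(a)\in\FF$, then $a\in\EE$.
\end{cor}

\begin{proof}
Use the chain of Proposition \ref{lens} for $b=S(a)$. The waves
\[
v_{a'}=\int_{\Gamma\cap S^2}G(t-x\cdot\omega,\omega)\,d\omega,\qquad G\in C_0^\infty,\quad\int G(s,\omega)\,ds=0,
\]
are dense in $\HH_\Gamma$. Take one close to $v_a$, and let $u'$ be the flat nonlinear solution with incoming amplitude $a'$. For some $L$, $v_{a'}$ vanishes on
\[
\{t-x\cdot\omega<-L\text{ for all }\omega\in\Gamma\cap S^2\}.
\]
This set contains the past of each of its points, so $u'$ vanishes on it as well. On the support of $n_R-1$ we have $x\cdot\omega\ge R/2$. Thus, for large $R$, $u'$ is an exact solution of $\Box_{n_R}u=F(u)$ for $t\le R/4$.

By Lemma \ref{stab} and the continuity of $S$, data close enough to $v_a[-6R]$ at time $-6R$ evolve into data within $\eta$ of $v_{S(a)}[R/4]$. Since $K_R\subset\Omega_{6R}$, Proposition \ref{lens} finishes the proof.
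\end{proof}

It remains to produce the signs in the masks. We do this by sending selected parts of the wave through an additional focus.

\begin{lem}\label{sign}
The set $\FF$ is invariant under all masks.
\end{lem}

\begin{proof}
Invariance under $T_\tau$ is clear for smooth $\tau$, and follows for bounded measurable $\tau$ because $\FF$ is open. For the signs it suffices to prove this: if $a$ is supported in a window $\Gamma'$ and $s(\omega)a\in\EE$, then $P_{\Gamma''}a\in\EE$ for some window $\Gamma''\subset\Gamma'$.

Take small parameters $\kappa\ll h\ll\eta_1$. By Vitali's theorem, cover all but a small part of $\Gamma'\cap S^2$ by finitely many disjoint closed caps $c_j\subset\Gamma'$ of radii $\kappa_j\le\kappa$, so that $s$ equals a constant $s_j$ on $c_j$ outside a set of small total measure. Let $\Gamma''$ consist of the concentric caps of radii $(1-\eta_1)\kappa_j$.

For each $j$ with $s_j=-1$ we put two lenses in the cone $-\R_+c_j$. Rotate so that $c_j$ has center $e$, let $x^\sharp=-\frac3{20}e$, and put
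\[
\varphi_0=-|x|,\qquad\varphi_1=-|x-x^\sharp|-\tfrac3{20},\qquad\varphi_2=|x-x^\sharp|-\tfrac3{20}.
\]
Use cutoffs in $x_3$ to pass from $\varphi_0$ to $\varphi_1$ across $|x_3+\frac3{10}|\le h$, and from $\varphi_2$ to $\varphi_0$ across $|x_3+\frac1{10}|\le h$. In these slabs each phase is $x_3+O(|y|^2)$. Let $\nn$ be the length of the gradient of the resulting phase inside the cone of aperture $(1-\eta_1/2)\kappa_j$, and cut $\nn-1$ off inside $-\R_+c_j$. Then $\nn-1$ and $\nabla\nn$ are $O_{h,\eta_1}(\kappa)$.

Across each slab the position $y$ of a ray changes by a factor $1+O(h)$. The rays coming from $\Gamma''$ therefore stay in the inner cone, pass through $x^\sharp$, and converge to the origin again. By similar triangles their direction map $\Lambda_j$ is the rotation of $c_j$ by $\pi$ about its center, up to an error $O(h)$ in $C^1$ after magnification by $1/\kappa_j$. By \eqref{rule}, the two lenses act on amplitudes by $-\Lambda_{j*}$.

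Let $V$ be this operator on the caps with $s_j=-1$, and the identity on the others. It is an isometry. By approximation with continuous functions, $VP_{\Gamma''}a$ is as close to $sa$ as we wish. So we can fix the parameters so that $VP_{\Gamma''}a\in\EE$. Add to our lenses, at scale $R$, a chain for this amplitude at scale $R/100$. For small $\kappa$ the result is a chain.

We must still suppress the nonlinear interaction at the points $x^\sharp$. Replace $\varphi_1$ and $\varphi_2$ by Euclidean eikonals of the form $\varphi_i+R^{-1}M\omega_1^2+O(R^{-2})$, where $\omega$ is the direction of the ray through $x^\sharp$. The first lens now adds the delay $M\omega_1^2$ and the second removes it. Neither $V$ nor the limit of $\nn_R$ changes, so for large $R$ the constant in \eqref{strich} does not depend on $M$.

Approximate $P_{\Gamma''}a$ by a smooth amplitude compactly supported in the interior of $\Gamma''$. On $[-R,-R/100]$ use \eqref{wkb} near the lenses and free waves elsewhere. Between its two lenses, each of the finitely many free waves is bounded in $X$ uniformly in $M$. After a translation it is bounded pointwise by
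\[
C\int_{S^2}(1+|t-x\cdot\omega-M\omega_1^2|)^{-2}d\omega.
\]
This tends to zero uniformly in $(t,x)$ as $M\to\infty$, because the analytic functions $1,\omega_1,\omega_2,\omega_3,\omega_1^2$ on $S^2$ are linearly independent. By \eqref{nonlin} and \eqref{wkberr}, all errors are as small as we wish if we take first $M$ and then $R$ large. Lemma \ref{stab} shows that data near $v_{P_{\Gamma''}a}[-R]$ evolve into data near $v_{VP_{\Gamma''}a}[-R/100]$. Since $\Omega_{R/100}\subset\Omega_R$, we get $P_{\Gamma''}a\in\EE$.
\end{proof}

\begin{prop}\label{all}
Every nonzero element of $\HH_\Gamma$ belongs to $\FF$.
\end{prop}

\begin{proof}
The set $\CC=\HH_\Gamma\setminus\FF$ is closed, and it is invariant under masks by Lemma \ref{sign}. If $a\in\CC\cap\DD$ and $P_\Gamma S(a)\in\FF$, then $a\in\EE$ by Corollary \ref{focus}. This gives $-a\in\FF$ and so $a\in\FF$, which is absurd. Thus Theorem \ref{control} applies to $\CC$.

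Suppose that $0\ne a\in\CC$. Since $Q(\pm a_\lambda)=Q(a)$, all the amplitudes $\pm a_\lambda$ lie in $\CC$. By Lemma \ref{blow}, one of them lies in $-\EE\subset\FF$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{one}.}
For small $\eps$, the solution $u_0$ for the metric $n_0^2dx^2$ is global and lies in $X$, by Lemmas \ref{str} and \ref{stab}. By Duhamel's formula it is asymptotic in $\HH$ to a solution of $\Box_{n_0}u=0$ with data $\eps f+O(\eps^p)\ne0$.

Every solution of this linear equation is asymptotic to a free wave. Indeed, for data in $C_0^\infty$, exponential decay of local energy (see \cite[(1.4)]{SS}) shows that $(\Box_{n_0}-\Box)u\in Y(\R_+)$, and the general case follows by density and \eqref{strich}. The free wave is nonzero, by \eqref{strich} applied backwards in time. Thus
\[
u_0[t]-v_b[t]\to0\quad\text{in }\HH,\qquad b\ne0.
\]
Choose $\theta$ with $C_1\theta$ much smaller than $\delta$ and $1/100$, and rotate the coordinates so that $P_\Gamma b\ne0$. By Proposition \ref{all}, Proposition \ref{lens} applies to $b$. Put $n=n_0+n_R-1$. For large $R$, $n-n_0$ is supported in $|x|>r$, is at most $C_1\theta$, and has derivatives $O(1/R)$.

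\emph{Blow-up.} Let $|x|<r_0$ contain $B$ and the support of $n_0-1$. All speeds are at most $1.05$. So the solution $u$ of \eqref{eq} equals $u_0$ up to time $R/4$, and $u[R/4]$ is within $\eta$ of $v_b[R/4]$ when $R$ is large. The same is then true for data near $f$.

Suppose that $u$ is bounded up to time $3R$. It agrees with the solution of Proposition \ref{lens} having the same data at time $R/4$, wherever $|x|>r_0+1.05(t-R/4)$. This region contains the base of $K_R$, where $|x|\ge(t_1-3\sigma)R$, and $n=n_R$ on $K_R$. This contradicts Proposition \ref{lens}.

\emph{Nontrapping.} In the original variables, let $\bar x=6Rx^*$ be the vertex of the chain and let $\mathcal K=\{|y|\le C_1\theta(\bar x_3-x_3)\}$. This convex cone contains the support of $n-1$ when $R$ is large. The Euclidean unit tangent $\omega$ of a geodesic turns at a rate at most $|\nabla n|/n$.

Suppose that $|\omega_3|\le1/2$ at a point of the support of $n_R-1$, at distance $\varrho$ from $\bar x$. By \eqref{chain}, over the next length $10C_1\theta\varrho$ the direction changes by $O(\theta^2)$, and the geodesic leaves $\mathcal K$. It is then a straight line and never returns.

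A trapped geodesic must therefore have $|\omega_3|>1/2$ whenever it meets the support of $n_R-1$. It meets this support at arbitrarily late times, since $n_0^2dx^2$ is nontrapping. Outside $|x|<r_0$ the sign of $\omega_3$ cannot then change. If $\omega_3>0$ at one visit, $x_3$ increases at a rate at least $1/2$ forever. If $\omega_3<0$, the geodesic must enter $|x|<r_0$, and it has $\omega_3>0$ at its next visit. In both cases it escapes. \qed

\section{Application 2: Failure of the Strauss conjecture on a single metric}

We now place infinitely many chains at increasing distances. The point is that a sufficiently small solution passes safely through all the earlier chains, so that Theorem \ref{one} can be applied again.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $\delta<1/100$. For each closed ball $B$ with rational center and radius, choose a countable dense set of nonzero smooth data supported in $B$. Choose these sets so that their elements supported in $B$ accumulate at every smooth datum supported in $B$, and add the elements of $\mathcal S$. Let $(p_j,f_j)$ be a sequence in which each pair, made of a power in $\mathcal P$ and one of these data, occurs infinitely often.

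Start with $n_0=1$. Given $n_{j-1}$, Theorem \ref{one} provides $\eps_j<1/j$ and a nontrapping $n_j$ with
\[
n_j-n_{j-1}\in C_0^\infty(\{|x|>r_j\}),\qquad\|n_j-n_{j-1}\|_{C^{N+j}}<2^{-j}\delta.
\]
For this metric and the power $p_j$, the solution with data $\eps_jf$ blows up before a time $T_j$, for every $f$ in a neighborhood $O_j$ of $f_j$. Here $O_j$ is taken among the smooth data supported in a ball $|x|\le\varrho_j$, where $\varrho_j\ge j$ is large enough to contain the support of $f_j$. We choose $r_j$ so large that $|x|<r_j$ contains the support of $n_{j-1}-1$, and $r_j>\varrho_i+2T_i$ for all $i<j$.

Let $n=\lim n_j$. The perturbations have disjoint supports which tend to infinity, so i) holds. A geodesic confined to a bounded set would be a geodesic for some $n_j$, so ii) holds. By finite propagation speed, the later perturbations do not affect the solutions with data in $\eps_jO_j$ before time $T_j$. These solutions therefore blow up for the metric $n^2dx^2$ as well, which gives iii).

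Finally fix $p\in\mathcal P$ and a closed ball $B$. A smooth datum supported in $B$ can be approximated, after a slight dilation about the center of $B$, by data supported in a rational ball inside $B$. So the $f_j$ supported in $B$, with $p_j=p$ and $j\ge m$, are dense among the smooth data supported in $B$. For all large $m$ the corresponding sets $O_j$ therefore cover an open dense subset of this Fr\'echet space. The intersection over $m$ is residual, and each of its elements gives blow-up for a sequence $\eps\to0$. \qed

\end{document}
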